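# A short proof of the De Santis–Newman theorem on energy-lowering spin flips

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Santis and Newman showed that in zero-temperature dynamics of a disordered spin system on $\mathbb Z^d$, each site has only finitely many flips that strictly lower the energy, even when the mean energy density is infinite. Their proof constructs a Lyapunov function to replace the energy. We give a one-page proof that needs no such construction. The net energy received by a finite cluster has mean zero per site, and it is bounded below by the pigeonhole principle. Fatou's lemma then gives the theorem. The argument treats both cases of the theorem together and weakens its percolation hypothesis. We also show that an integrability condition, used but not stated in the original paper, cannot be omitted for $d\ge2$ and is unnecessary for $d=1$.

## 1. Introduction

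### Setting

Spins take values in a finite set of size $q\ge2$. The formal Hamiltonian is $\mathcal H=\sum_{y\in\mathbb Z^d}V_y$, where $V_y$ is a random real function of the spins at $y$ and its $2d$ neighbours. Write $\|V_y\|=\max_S|V_y(S)|$.

Let $(S^t)_{t\ge0}$ be a process of spin configurations, not necessarily Markov. As usual, its coordinates are taken to be right-continuous. A *flip* is a change of one spin, and its energy change $\Delta\mathcal H$ is a finite sum. The standing hypotheses are those of De Santis and Newman [DN].

* **(H1)** The joint law of $(S^t)_{t\ge0}$ and $V=(V_y)$ is translation invariant.
* **(H2)** Almost surely, each site flips finitely often in each bounded time interval, and no two sites flip simultaneously.
* **(H3)** Every flip has $\Delta\mathcal H\le0$.

Fix $K>0$. A nearest-neighbour bond $\{x,y\}$ is *open* if changing $S_x$ alone can change $V_y$ by more than $K$, or if the same holds with $x$ and $y$ exchanged. Let $C_x^K$ be the open cluster of $x$.

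### Previous results

Nanda, Newman and Stein [NNS] considered zero-temperature Glauber dynamics for Ising models with i.i.d. couplings of finite mean. They proved that almost surely each site has only finitely many flips with $\Delta\mathcal H<0$. Theorem 1 of [DN] removes the moment assumption. It is deduced from the main result, Theorem 2 of [DN], which asserts the same conclusion under (H1)–(H3) and either of the following hypotheses.

* **(4a)** $E\|V_0\|<\infty$.
* **(4b)** $P(|C_0^K|>n)\le M_Ke^{-\lambda(K)n}$, with $M_K<\infty$ and $\lambda(K)\to\infty$ as $K\to\infty$.

Remark 1.6 of [DN] notes that a rate $\lambda(K)>(2d+1)\ln q$ suffices.

I know of no other proof of the infinite-mean case. Recent work such as [DS] still cites [DN] for it. The related theorem for weighted majority dynamics in [BCOTT] assumes weights of finite mean.

### Results

For a finite set $C$, put $V_C=\sum_{y\in C}V_y$. Let $A_t(x,C)$ be the sum of the changes in $V_C$ caused by flips at $x$ during $(0,t]$.

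**Theorem 1.** *Assume (H1)–(H3) and one of the following, which also specifies a partition of $\mathbb Z^d$ into finite blocks.*

* **(a)** *$E\|V_0\|<\infty$. The blocks are the single sites.*
* **(b)** *$E\,q^{|C_0^K|}<\infty$ for some $K>0$. The blocks are the open clusters for this $K$.*

*If $d\ge2$, assume also that the energy passed between blocks in finite time is integrable:*
$$E\sum_{\text{blocks }B\not\ni0}|A_t(0,B)|<\infty\qquad\text{for each }t. \tag{I}$$
*Then almost surely every site has only finitely many flips with $\Delta\mathcal H<0$.*

Hypothesis (a) is (4a). Hypothesis (b) is weaker than (4b): a rate $\lambda(K)>\ln q$ for a single $K$ suffices.

Condition (I) is not printed in Theorem 2 of [DN], but the proof there uses it (Section 4.1). Without some such condition **the printed statement is false in every dimension $d\ge2$** (Section 4.3). So Theorem 1 contains the printed statement in the one dimension where it is true, and in all other dimensions it contains what the original proof establishes.

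In the usual models (I) is automatic. Let $N_t$ be the number of flips at $0$ during $(0,t]$. The sum in (I) is at most $2N_t\sum_{|y|=1}\|V_y\|$ in case (a), and at most $2dKN_t$ in case (b). Hence (I) holds whenever flips occur only at the rings of rate-one Poisson clocks independent of $V$, whatever the update rule. This covers the Glauber, Potts and non-Markovian dynamics used as examples in [DN]. In particular, Theorem 1 of [DN] follows with no added hypothesis (Section 3).

The main contribution is the proof in Section 2. The weaker hypothesis (b) and the analysis of (I) are also new.

## 2. The proof

We assume (I) here. Section 4.2 removes it when $d=1$.

Write $C_x$ for the block containing $x$. For a block $C$, let $D_C(t)$ be the sum of $-\Delta\mathcal H$ over the flips at sites of $C$ during $(0,t]$. By (H3), $D_C$ is nondecreasing. Define
$$W_C(t)=V_C(S^t)-V_C(S^0)+D_C(t). \tag{1}$$
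By (H2), $V_C(S^t)-V_C(S^0)=\sum_xA_t(x,C)$. Also $D_C(t)=-\sum_{x\in C}\sum_BA_t(x,B)$, where $B$ runs over the blocks. Therefore
$$W_C(t)=\sum_{x\notin C}A_t(x,C)-\sum_{x\in C}\sum_{B\ne C}A_t(x,B). \tag{2}$$
Thus $W_C(t)$ is the net energy that $C$ has received from the other blocks. Put $w(t)=W_{C_0}(t)/|C_0|$.

**Step 1. There is an integrable $R\ge0$ such that $w(t)\ge-R$ for all $t$.**

In case (a), formula (1) gives this with $R=2\|V_0\|$.

In case (b), write $C=C_0$, $b=2dK|C|$ and $M=q^{|C|}$. No bond leaving $C$ is open, which has two consequences.

(i) By (2), each jump of $W_C$ has size at most $2dK\le b$.

(ii) If $s\le t$ and $S^s=S^t$ on $C$, then
$$W_C(t)-W_C(s)\ \ge\ V_C(S^t)-V_C(S^s)\ \ge\ -b.$$
The first inequality follows from (1). For the second, take each $y\in C$ and change the spins of its neighbours outside $C$ one at a time. Each change alters $V_y$ by at most $K$.

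Suppose that $W_C\le-2bM$ at some time. For $k=0,\dots,M$, let $t_k$ be the first time at which $W_C\le-2bk$. By (i),
$$-2bk-b<W_C(t_k)\le-2bk,$$
so $W_C(t_k)-W_C(t_j)<-b$ whenever $j<k$. By (ii), the configurations on $C$ at these $M+1$ times are all different. But there are only $M$ configurations on $C$. Hence $W_C>-2bM$ at all times, and we may take $R=4dK\,q^{|C_0|}$.

**Step 2. $E\,w(t)=0$ for all $t$.**

Suppose a random array $m(x,y)$ has a law invariant under simultaneous translations of $x$ and $y$, and $E\sum_y|m(0,y)|<\infty$. Fubini's theorem gives the mass transport identity
$$E\sum_xm(x,0)=\sum_xE\,m(0,-x)=E\sum_ym(0,y). \tag{3}$$
Apply it to
$$m(x,y)=\frac1{|C_y|}\begin{cases}A_t(x,C_y),&x\notin C_y,\\[2pt] -\sum_{B\ne C_y}A_t(x,B),&x\in C_y.\end{cases}$$
This is allowed by (I), since $\sum_y|m(0,y)|\le2\sum_{B\not\ni0}|A_t(0,B)|$. Summing block by block gives $\sum_ym(0,y)=0$. By (2), $\sum_xm(x,0)=w(t)$.

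**Step 3. Conclusion.**

The variables $w(n)+R$, for $n=1,2,\dots$, are nonnegative and have mean at most $ER<\infty$. By Fatou's lemma, $\liminf_nw(n)<\infty$ almost surely. The function $V_{C_0}$ takes finitely many values and $D_{C_0}$ is nondecreasing. So (1) gives $D_{C_0}(\infty)<\infty$ almost surely.

For fixed $V$, the energy change of a flip at $0$ has only finitely many possible values. Infinitely many strictly lowering flips at $0$ would therefore force $D_{C_0}(\infty)=\infty$. So there are only finitely many, and by (H1) the same holds at every site. ∎

## 3. The Ising model with arbitrary i.i.d. disorder

Let $S_x=\pm1$ and
$$V_x=-h_xS_x-\tfrac12\sum_{|z-x|=1}J_{\{x,z\}}S_xS_z,$$
where the couplings $J$, the fields $h$ and the initial spins are three independent i.i.d. families. Each site has an independent rate-one Poisson clock. When it rings, the spin flips with probability $1$, $\frac12$ or $0$ according as $\Delta\mathcal H$ would be negative, zero or positive.

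**Corollary 2** (Theorem 1 of [DN]). *For every $d$ and all laws of $J$ and $h$, almost surely each site has only finitely many flips with $\Delta\mathcal H\ne0$. If either law is continuous, almost surely each site has only finitely many flips.*

*Proof.* Hypotheses (H1)–(H3) hold by construction. A bond is open exactly when $|J|>K$, so bonds are open independently with probability $p=P(|J|>K)$.

If $|C_0^K|>n$, there is an open tree with $n$ edges containing $0$. Every tree with $n$ edges containing $0$ is traced out by a walk of length $2n$ from $0$. Hence
$$P(|C_0^K|>n)\le(2d)^{2n}p^n.$$
Choose $K$ so large that $8d^2p<1$. Then $E\,2^{|C_0^K|}<\infty$. The expectation in (I) is at most $2dKt$, so Theorem 1(b) applies.

A flip at $x$ has $\Delta\mathcal H=2S_x\big(h_x+\sum_zJ_{\{x,z\}}S_z\big)$. If either law is continuous, this is almost surely nonzero for each of the finitely many choices of signs. ∎

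## 4. The integrability condition

Sections 2 and 3 do not depend on this section when (I) holds. Its purpose is to compare Theorem 1 with the statement printed in [DN].

### 4.1 Where the original proof uses (I)

In case (4a), equation (14) of [DN] takes the expectation of each term $\Delta_0^tV_y=A_t(0,\{y\})$ separately. This presupposes (I).

In case (4b), equation (20) of [DN] makes the same rearrangement with the Lyapunov density $\hat{\mathcal L}_y$ in place of $V_y$. Its justification by Fubini's theorem requires $E\sum_y|\Delta_0^t\hat{\mathcal L}_y|<\infty$. The argument preceding equation (29) there shows that $\Delta_0^t\hat{\mathcal L}_y=A_t(0,C_y)/|C_y|$ for $y\notin C_0$. So this requirement implies (I).

### 4.2 In dimension one, (I) is unnecessary

Only Step 2 used (I), and Step 3 needs only $E\,w(t)\le0$. Fix $t$ and set
$$j_x=A_t(x,\{x+1\})-A_t(x+1,\{x\}).$$
The block $C_0$ is an interval $[u,v]$, and (2) reads $w(t)=(j_{u-1}-j_v)/|C_0|$.

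Let $j^n_x=\max(-n,\min(j_x,n))$ and $w_n=(j^n_{u-1}-j^n_v)/|C_0|$. Apply (3) to
$$m(x,y)=(j^n_{x-1}-j^n_x)\,\mathbf 1\{y\in C_x\}/|C_x|.$$
This gives $E\,w_n=E(j^n_{-1}-j^n_0)=0$.

Truncation is nondecreasing and 1-Lipschitz, so $w_n$ lies between $0$ and $w(t)$. Thus $w_n\ge-R$ by Step 1. Since $w_n\to w(t)$, Fatou's lemma gives $E\,w(t)\le0$. This completes the proof of Theorem 1. ∎

### 4.3 In higher dimensions, (I) cannot be omitted

**Proposition 3.** *For every $d\ge2$ there is a two-state system satisfying (H1)–(H3), (4a) and (4b), in which the origin has infinitely many strictly lowering flips with probability at least $1/4$.*

*Proof.* The idea is to bring energy in from infinity along a forest.

*The forest.* Each site $x$ independently chooses a parent $\pi(x)$, uniformly from $\{x+e_1,x+e_2\}$. The $n$th-generation descendants of $y$ are consecutive sites on the line $\{y-ie_1-(n-i)e_2:i\in\mathbb Z\}$. Indeed, if a generation consists of $k\ge1$ consecutive sites, then $k-1$ consecutive sites on the next line have both possible parents in it. The two flanking sites join them independently, each with probability $1/2$.

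The generation size is therefore a lazy simple random walk stopped at $0$. So almost surely every site has finitely many descendants. The origin is a *leaf*, meaning that it has no children, with probability $1/4$.

*The energy.* Take spins in $\{0,1\}$ and let
$$V_y(S)=\Big(S_y+\sum_{x:\,\pi(x)=y}S_x\Big)\bmod2\ \in\{0,1\}.$$
This is a nearest-neighbour interaction, and (4a) holds. No bond is open when $K\ge1$, so (4b) holds too.

*The dynamics.* Start from $S^0\equiv0$. Let $U_{y,i}$ be i.i.d. uniform variables on $(0,1)$, independent of the forest. Define the flip times of $y$ by induction on its number of descendants. Put $s_0=0$. If $y$ is a leaf, put $s_i=i$. Otherwise, let $s_1<s_2<\cdots$ be the times at which a child of $y$ flips. In both cases, $y$ flips exactly at the times
$$s_{i-1}+U_{y,i}(s_i-s_{i-1}),\qquad i\ge1.$$
The construction commutes with translations, so (H1) holds.

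By induction, the flip times of each site form an infinite, locally finite set. Given two distinct sites, name them $x,y$ so that $y$ is not a descendant of $x$. The flip times of $x$ do not depend on $U_{y,i}$. Given all the other variables, the $i$th flip time of $y$ has a continuous law. So almost surely $x$ and $y$ never flip together, and (H2) holds.

The value of $V_y$ starts at $0$ and is toggled exactly when $y$ or a child of $y$ flips. If $y$ has children, these two kinds of flip alternate, beginning with a flip of $y$. Hence $V_y=1$ just before each flip of a child. A flip at any site $x$ therefore changes $V_{\pi(x)}$ by $-1$, changes $V_x$ by $\pm1$, and changes no other term. This proves (H3).

At a leaf $x$ we have $V_x=S_x$, so every second flip has $\Delta\mathcal H=-2$. ∎

## 5. Comparison with the original proof, and credit

The proof in [DN] seeks a substitute for the energy that has finite mean and does not increase at any flip. It sorts the energy levels of each cluster together with its boundary, and caps consecutive gaps at $4dK$. A case analysis then shows that the modified energies of neighbouring clusters still combine monotonically. Finally, it repeats the finite-mean argument, counting flips that lower the energy by at least $\varepsilon$.

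The present proof keeps the original energy, and the construction, the case analysis and the $\varepsilon$-counting all disappear. The reason is that Fatou's lemma needs an integrable bound only on the energy a cluster can *export*. The energy it *contains* need only be finite. The export bound is the pigeonhole argument of Step 1. That argument counts configurations on the cluster alone, without its boundary, which is why the required decay rate drops from $(2d+1)\ln q$ to $\ln q$.

The use of a translation-invariant energy balance comes from [NNS]. The clusters, and the averaging over them, come from [DN]. Identity (3) is the simplest case of the mass transport principle; see [H, BLPS]. Bounding the energy that can be extracted from a system is in the spirit of Willems's "available storage" [W]. The forest in Section 4.3 is Scheidegger's river network [S]. One-ended forests were used to break a conservation law in a different model by van den Berg, Hilário and Holroyd [BHH]. No theorem from these papers is used in the proofs above.
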